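\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[The structure theorem for Cartan subgroups]
{A short proof of the structure theorem for Cartan subgroups in Lie groups}
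\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mandal and Shah described the Cartan subgroups of a connected Lie group in terms of
Cartan subgroups of Levi subgroups and their centralizers in the radical. We give a short
proof of their theorem. It rests on one connectedness statement, proved by taking the
logarithm of a unipotent operator, and it yields W\"ustner's decomposition theorem instead
of assuming it. The same statement gives a short proof of their theorem on Cartan
subgroups of quotient groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected real Lie group $G$. Following Chevalley \cite{Che}, one calls a
subgroup $C$ of $G$ a \emph{Cartan subgroup} when
\begin{enumerate}
\item[(I)] $C$ is maximal among the nilpotent subgroups of $G$, and
\item[(II)] each normal subgroup of finite index in $C$ has finite index in its
normalizer in $G$.
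\end{enumerate}
In Lie theory it is customary to use an equivalent definition by roots \cite{HLR,Ne},
which we recall in \S\,2. There is one Cartan subgroup for each Cartan subalgebra. It may
be disconnected, however, so statements about Cartan subalgebras do not pass to the group
automatically.

Let $R$ be the radical of $G$. The relation between Cartan subalgebras and Levi
decompositions goes back to Dixmier \cite{Di}. For groups, W\"ustner \cite{Wu} proved that
each Cartan subgroup $C$ equals $(C\cap S)(C\cap R)$ for a suitable Levi subgroup $S$,
where the two factors commute, the first is a Cartan subgroup of $S$ and the second is
connected (see \cite[Theorem 2.1]{MS1}). Mandal and Shah identified the second factor and
showed that all choices of the two factors occur. Their result \cite[Theorem 1.1]{MS1}
reads as follows; $Z_R(\cdot)$ denotes a centralizer in $R$.

\begin{theorem}[Mandal--Shah]\label{main}
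Suppose that $G=SR$ is a Levi decomposition of a connected Lie group with radical $R$, and
that $C_S$ is a Cartan subgroup of the Levi subgroup $S$.
\begin{enumerate}
\item[$(a)$] The group $Z=Z_R(C_S)$ is connected.
\item[$(b)$] For each Cartan subgroup $C_Z$ of $Z$, the product $C_SC_Z$ is a Cartan
subgroup of $G$.
\item[$(c)$] As $S$, $C_S$ and $C_Z$ vary, these products exhaust the Cartan subgroups
of $G$.
\end{enumerate}
\end{theorem}

The theorem has since been extended to connected locally compact groups \cite{MS2} and
used in the study of Cartan subgroups stable under automorphisms \cite{KMS}. The only
proof for Lie groups that we know of is the original one. It verifies (I) and (II) for
$C_SC_Z$ by means of a tower of normalizers in solvable groups, a lifting theorem for
centralizers, and a series of centralizer identities
\cite[Propositions 3.1, 3.4, 3.6 and Lemma 3.9]{MS1}. It quotes W\"ustner's
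connectedness results for $(b)$ and his decomposition theorem for $(c)$.

We use none of these results. We regard the Cartan subgroup with Lie algebra $\fh$ as the
set of those $g$ for which $\Ad(g)$ commutes with the semisimple parts of the operators
$\ad X$, $X\in\fh$. This makes sense for every nilpotent subalgebra $\fh$, and we show in
a few lines that the resulting group always has connected intersection with $R$
(Proposition~\ref{key}). Applied to Cartan subalgebras of $S$, of $Z$ and of $G$, this one
statement computes $Z$, $C_Z$ and $C\cap R$. The remaining ingredients are textbook facts,
listed in \S\,2, and W\"ustner's theorem comes out as a consequence.

The same proposition also shortens the proof of \cite[Theorem 1.5]{MS1}; no separate
treatment of central, semisimple and solvable kernels is needed.

\begin{theorem}[Mandal--Shah]\label{quot}
For a closed normal subgroup $H$ of a connected Lie group $G$, the Cartan subgroups of
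$G/H$ are exactly the groups $CH/H$, with $C$ a Cartan subgroup of $G$.
\end{theorem}

Several of the ideas below have earlier sources. Our description of Cartan subgroups is an
infinitesimal form of the classical fact that the Cartan subgroups of a connected
algebraic group are the centralizers of its maximal tori \cite{Che,Bo}. The observation
that $\Ad(C_S)$ lies in a complex torus is also used in \cite[Lemma 3.9]{MS1}. For $(c)$
we conjugate inside a solvable subalgebra containing the radical; this is a familiar
device, which appears for groups in \cite[\S\,3]{KMS}.

In \S\,2 we set up notation and restate the definition. Proposition~\ref{key} and
Theorem~\ref{main} are proved in \S\,3, and Theorem~\ref{quot} in \S\,4. These sections
work with the definition by roots. Its equivalence with Chevalley's definition is a
theorem of Neeb, which is quoted in \cite{MS1} as well. To show that little is concealed in
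this change of definition, we prove the equivalence in \S\,5; a reader who accepts Neeb's
theorem may omit that section.

\section{Notations and preliminaries}

Let $\fg$ and $\fr$ be the Lie algebras of $G$ and $R$, and put $\fn=[\fg,\fr]$. For a
subalgebra $\fm$ of $\fg$, we write $\an{\fm}$ for the subgroup generated by $\exp\fm$. It
equals $\exp\fm$ when $\fm$ is nilpotent. If $\fm$ is an ideal, then $\an{\fm}$ acts
trivially on $\fg/\fm$, and $\an{\fm'+\fm}=\an{\fm'}\an{\fm}$ for every subalgebra $\fm'$.
A Levi subgroup is a group $S=\an{\fs}$, where $\fs$ is a subalgebra with
$\fg=\fs\oplus\fr$. It need not be closed, and it carries its own Lie group topology.

Let $\fa$ be a nilpotent subalgebra of $\fg$. The complexification $\fg_\C$ is the direct
sum of the generalised eigenspaces $\fg_\C^\alpha$ of $\ad\fa$. The finitely many linear
forms $\alpha$ on $\fa_\C$ which occur are the \emph{roots}. For $X\in\fa$, let $D_X$ be
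the semisimple part of $\ad X$. It is a real polynomial in $\ad X$ without constant term,
and it acts on $\fg_\C^\alpha$ as the scalar $\alpha(X)$. Thus the $D_X$ are commuting
semisimple derivations of $\fg$. Put
\begin{align*}
\fg^0(\fa)&=\{Y\in\fg\mid D_XY=0\text{ for all }X\in\fa\},\\
F_G(\fa)&=\{g\in G\mid \Ad(g)D_X=D_X\Ad(g)\text{ for all }X\in\fa\}.
\end{align*}
The first is a subalgebra containing $\fa$. The second is a closed subgroup containing
$Z_G(\fa)=\{g\in G\mid \Ad(g)X=X\text{ for all }X\in\fa\}$. Since $D_X$ is a derivation,
\begin{equation}\label{der}
[D_X,\ad Y]=\ad(D_XY)\qquad(Y\in\fg),
\end{equation}
so $F_G(\fa)$ also contains $\an{\fg^0(\fa)}$.

A \emph{Cartan subalgebra} is a nilpotent subalgebra equal to its own normalizer. We use
the following standard facts.
\begin{enumerate}
\item[(F1)] Cartan subalgebras exist. A nilpotent subalgebra $\fh$ is a Cartan subalgebra
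if and only if $\fg^0(\fh)=\fh$. The Cartan subalgebras of a quotient of $\fg$ are the
images of those of $\fg$ \cite[Ch.~VII, \S\,2]{Bou}.
\item[(F2)] Any two Cartan subalgebras of a solvable real Lie algebra $\fq$ are conjugate
under $e^{\ad Y}$ for some $Y\in[\fq,\fq]$ \cite[Ch.~VII, \S\,3.4]{Bou}.
\item[(F3)] For $Y\in\fn$, the operator $\ad Y$ is nilpotent on $\fg$; in particular, $\fn$
is a nilpotent ideal \cite[Ch.~I, \S\,5.3]{Bou}.
\item[(F4)] A Cartan subalgebra of a semisimple Lie algebra is abelian, and its elements
act semisimply in every finite dimensional representation
\cite[Ch.~VII, \S\,2.4 and Ch.~I, \S\,6.3]{Bou}.
\item[(F5)] In a connected complex semisimple linear group, the centralizer of a Cartan
subalgebra $\fh$ is $\exp\fh$; that is, a maximal torus is its own centralizer
\cite[13.17]{Bo}.
\end{enumerate}

For a Cartan subalgebra $\fh$, the group $N_G(\fh)=\{g\in G\mid\Ad(g)\fh=\fh\}$ permutes
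the roots. According to the definition by roots, a Cartan subgroup of $G$ is a closed
subgroup whose Lie algebra $\fh$ is a Cartan subalgebra and which equals
\[
C(\fh)=\{g\in N_G(\fh)\mid \alpha\circ\Ad(g)|_{\fh_\C}=\alpha
\text{ for every root }\alpha\}.
\]
These are precisely the subgroups satisfying (I) and (II); see \cite[Appendix]{Ne} or
\S\,5.

\begin{lem}\label{defn}
The following hold for a connected Lie group $G$.
\begin{enumerate}
\item[$(i)$] The Cartan subgroups of $G$ are the groups $F_G(\fh)$, where $\fh$ is a Cartan
subalgebra of $\fg$.
\item[$(ii)$] For such an $\fh$, we have $\Ad(g)X-X\in\fr$ for all $g\in F_G(\fh)$ and
$X\in\fh$. In particular, $F_G(\fh)=Z_G(\fh)$ if $G$ is semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
$(i):$ The operator $\Ad(g)$ commutes with all the $D_X$, $X\in\fh$, if and only if it
preserves their joint eigenspaces $\fg_\C^\alpha$. One of these is $\fh_\C$, and
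$N_G(\fh)$ permutes them as it permutes the roots. Hence $F_G(\fh)=C(\fh)$. This closed
subgroup lies between $\an{\fh}$ and $N_G(\fh)$, so its Lie algebra is $\fh$.

$(ii):$ Let $\bar X$ be the image of $X$ in the semisimple algebra $\fg/\fr$. By (F1) and
(F4), $\ad\bar X$ is semisimple, so it is the map induced by $D_X$. The automorphism of
$\fg/\fr$ induced by $g$ therefore commutes with $\ad\bar X$. As $\fg/\fr$ has trivial
center, this automorphism fixes $\bar X$.
\end{proof}

\section{The structure of Cartan subgroups}

We begin with the connectedness statement, and then deduce Theorem~\ref{main} from it.

\begin{prop}\label{key}
For a connected Lie group $G$ and any nilpotent subalgebra $\fa$ of $\fg$,
\[
F_G(\fa)\cap R=\an{\fg^0(\fa)\cap\fr}.
\]
\end{prop}

\begin{proof}
Put $\fr_0=\fg^0(\fa)\cap\fr$. We have seen that $\an{\fr_0}\subset F_G(\fa)\cap R$. The
$D_X$, $X\in\fa$, are commuting semisimple operators on $\fr$, and
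$D_X\fr\subset[X,\fr]\subset\fn$. Hence
\[
\fr=\fr_0+\sum_{X\in\fa}D_X\fr=\fr_0+\fn,
\]
and so $R=\an{\fr_0}\exp\fn$. It remains to show that if $Y\in\fn$ and
$\exp Y\in F_G(\fa)$, then $Y\in\fr_0$.

Let $X\in\fa$. By (F3), $\ad Y$ is nilpotent, so $\ad Y=\log e^{\ad Y}$ is a polynomial in
$e^{\ad Y}=\Ad(\exp Y)$. Therefore $\ad Y$ commutes with $D_X$, and \eqref{der} shows that
$D_XY$ is central in $\fg$. Then $D_XY$ is annihilated by $\ad X$, hence by $D_X$. Since
$D_X$ is semisimple, $D_X^2Y=0$ implies $D_XY=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\fs$ be the Lie algebra of $S$. By Lemma~\ref{defn}, $C_S=Z_S(\fa)$ for a Cartan
subalgebra $\fa$ of $\fs$. Let $\fz$ be the centralizer of $\fa$ in $\fr$. By (F4),
$D_X=\ad X$ on $\fg$ for $X\in\fa$, so $\fg^0(\fa)=\fa\oplus\fz$.

\medskip
\noindent{\bf Step 1:} We prove $(a)$ by showing that $Z=\an{\fz}$. An element of $Z$
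commutes with $\exp\fa\subset C_S$, so it lies in $Z_G(\fa)\subset F_G(\fa)$. By
Proposition~\ref{key},
\[
Z\subset F_G(\fa)\cap R=\an{\fz}.
\]
On the other hand, $\Ad(S)$ lies in the connected complex semisimple subgroup of
$\GL(\fg_\C)$ with Lie algebra $\ad\fs_\C$, and $\Ad(C_S)$ centralizes the Cartan
subalgebra $\ad\fa_\C$. By (F5),
\begin{equation}\label{torus}
\Ad(C_S)\subset\exp(\ad\fa_\C).
\end{equation}
Hence $C_S$ fixes $\fz$ pointwise, and $\an{\fz}\subset Z$.

\medskip
\noindent{\bf Step 2:} We prove $(b)$. By Step 1, $Z$ is a closed connected solvable
subgroup with Lie algebra $\fz$. We have $C_Z=F_Z(\fb)$ for a Cartan subalgebra $\fb$ of
$\fz$. As $Z$ is its own radical, Proposition~\ref{key} applied to $Z$ gives
$C_Z=\an{\fb}$.

The subalgebra $\fh=\fa\oplus\fb$ is nilpotent, because $[\fa,\fh]=0$. Moreover,
\[
\fh\subset\fg^0(\fh)\subset\fg^0(\fa)=\fa\oplus\fz
\qquad\text{and}\qquad
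\fg^0(\fh)\cap\fz\subset\fz^0(\fb)=\fb .
\]
Thus $\fg^0(\fh)=\fh$, so $\fh$ is a Cartan subalgebra and $C=F_G(\fh)$ is a Cartan
subgroup of $G$. We claim that $C=C_SC_Z$. Since $C_S$ fixes $\fh$ pointwise,
$C_S\subset C$. By Proposition~\ref{key},
\[
C\cap R=\an{\fh\cap\fr}=\an{\fb}=C_Z.
\]
Now let $g=sr\in C$, with $s\in S$ and $r\in R$. For $X\in\fa$, Lemma~\ref{defn}\,$(ii)$
gives $\Ad(s)X\equiv\Ad(g)X\equiv X\pmod{\fr}$. Both $\Ad(s)X$ and $X$ lie in $\fs$, so
they are equal. Hence $s\in C_S$ and $r=s^{-1}g\in C\cap R=C_Z$, which proves the claim.

\medskip
\noindent{\bf Step 3:} We prove $(c)$. Let $C'=F_G(\fh')$ be any Cartan subgroup of $G$,
with $\fh'$ a Cartan subalgebra. By (F1), the projection of $\fh'$ to $\fs$ along $\fr$ is
a Cartan subalgebra $\fa$ of $\fs$. For this $\fa$ and any choice of $\fb$, form
$\fh=\fa\oplus\fb$ and $C=C_SC_Z$ as above. Both $\fh$ and $\fh'$ lie in the solvable
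algebra $\fq=\fa+\fr$, and they are Cartan subalgebras of it. By (F2), $\fh'=\Ad(x)\fh$ for
some $x\in R$. Therefore
\[
C'=xCx^{-1}=(xC_Sx^{-1})(xC_Zx^{-1}),
\]
which is a product of the required form for the Levi subgroup $xSx^{-1}$.
\end{proof}

\begin{rem}
Step 2 shows that $C\cap R=C_Z$ is connected and, on taking $r=e$, that $C\cap S=C_S$.
Together with Step 3, this is W\"ustner's theorem.
\end{rem}

\section{Cartan subgroups in quotient groups}

Here we repeat the last part of Step 2 in the quotient group.

\begin{proof}[Proof of Theorem~\ref{quot}]
Let $\pi:G\to\bar G=G/H$ be the quotient map and $p:\fg\to\bar\fg$ its differential. Let
$\bar R$ be the radical of $\bar G$; its Lie algebra is $\bar\fr=p(\fr)$. Take a Cartan
subalgebra $\fh$ of $\fg$, and put $C=F_G(\fh)$ and $Q=F_{\bar G}(p(\fh))$. By (F1) and
Lemma~\ref{defn}, it suffices to prove that $\pi(C)=Q$. Since $pD_X=D_{p(X)}p$ for
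$X\in\fh$, we have $\pi(C)\subset Q$.

By Theorem~\ref{main}, $C$ contains $Z_S(\fa)$ for some Levi subgroup $S=\an{\fs}$ and some
Cartan subalgebra $\fa\subset\fh$ of $\fs$. The map $\fs\to\bar\fg/\bar\fr$ is surjective.
Choose an ideal $\fs_1$ of $\fs$ complementary to its kernel. Any $q\in Q$ can then be
written as $q=\pi(s)r$, with $s\in\an{\fs_1}$ and $r\in\bar R$. For $X\in\fa$, the vector
$\Ad(s)X-X$ lies in $\fs_1$, and its image in $\bar\fg/\bar\fr$ is zero by
Lemma~\ref{defn}\,$(ii)$ applied to $q$. So this vector is zero, and
$s\in Z_S(\fa)\subset C$. Now Proposition~\ref{key}, applied to $\bar G$, gives
\[
r\in Q\cap\bar R=\an{p(\fh)\cap\bar\fr}\subset\pi(\an{\fh})\subset\pi(C).
\]
Hence $q\in\pi(C)$.
\end{proof}

\section{Comparison with Chevalley's definition}

The following result is due to Neeb \cite[Appendix]{Ne}. The arguments of \S\S\,2--4 involve
only the definition by roots, so we may use them in its proof. The passage to Zariski
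closures follows Chevalley \cite[Ch.~VI]{Che}; see also \cite{BBO}.

\begin{prop}[Neeb]
A subgroup of a connected Lie group $G$ satisfies {\rm (I)} and {\rm (II)} if and only if
it equals $C(\fh)$ for a Cartan subalgebra $\fh$ of $\fg$.
\end{prop}

We need a few more standard facts. Cartan subalgebras are maximal nilpotent subalgebras,
and if $X\in\fg$ minimises the dimension of the generalised null space of $\ad X$, then
that space is a Cartan subalgebra \cite[Ch.~VII, \S\,2]{Bou}. For complex linear algebraic
groups, a unipotent group fixes a nonzero vector in every nonzero rational
representation, and a connected nilpotent group is the direct product of a torus and a
unipotent group. In a connected group the maximal tori are conjugate, and each semisimple
element lies in one of them \cite[4.8, 10.6, 11.3, 11.10]{Bo}.

\begin{proof}
{\bf Step 1:} Let $\fh$ be a Cartan subalgebra and $M\supset\an{\fh}$ a nilpotent subgroup
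of $G$. We claim that $M\cap N_G(\fh)\subset C(\fh)$. For $g\in M\cap N_G(\fh)$, the map
$x\mapsto gxg^{-1}x^{-1}$ has differential $\Ad(g)-1$ at $e$, and one of its iterates is
constant on $M$. So $g$ acts unipotently on $\fh$, and hence on the span of the roots. Its
action on this span also has finite order, because it permutes the roots. Therefore it
fixes every root.

\medskip
\noindent{\bf Step 2:} Let $C=C(\fh)$, and write $C=C_SC_Z$ as in \S\,3. The factors
commute, $C_Z=\an{\fb}$ is nilpotent, and $C_S$ is nilpotent because $\Ad(C_S)$ is abelian
by \eqref{torus} and $\ker\Ad$ is central. So $C$ is nilpotent. If $M\supset C$ is
nilpotent, then $C$ is its own normalizer in $M$ by Step 1, which forces $M=C$. This proves
(I). A normal subgroup $L$ of finite index in $C$ contains every one-parameter subgroup of
$C$, so its identity component is $\an{\fh}$ and its normalizer $N_G(L)$ lies in
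$N_G(\fh)$. As $N_G(\fh)/C$ is a group of permutations of the roots, it is finite. This
proves (II).

\medskip
\noindent{\bf Step 3:} Conversely, let $C$ satisfy (I) and (II). By (I), $C$ is closed.
Let $\fc$ be its Lie algebra, which is nilpotent. The identity component of the Zariski
closure of $\Ad(C)$ in $\GL(\fg_\C)$ has the form $T\times U$, with $T$ a torus and $U$
unipotent. Its inverse image $L$ in $C$ is a closed normal subgroup of finite index, so
$L\supset\an{\fc}$.

Suppose that $Y\in\fg$ satisfies $\Ad(l)Y\in Y+\fc$ for all $l\in L$. Differentiating, we
get $[\fc,Y]\subset\fc$. Thus $\fc$ is an ideal of $\R Y+\fc$, and
\[
l\exp(tY)l^{-1}=\exp(t\Ad(l)Y)\in\exp(tY)\an{\fc}\qquad(l\in L,\ t\in\R).
\]
Hence $\exp(\R Y)$ normalizes $L$. By (II) it lies in $L$, so $Y\in\fc$. It follows that
$T\times U$ fixes no nonzero vector of $(\fg/\fc)_\C$. Neither does $T$, since its fixed
space is invariant under the unipotent group $U$. So all $T$-fixed vectors of $\fg_\C$ lie
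in $\fc_\C$.

\medskip
\noindent{\bf Step 4:} We show that $T$ fixes some Cartan subalgebra of $\fg_\C$ pointwise.
Let $A$ be the Zariski closure of $\Ad(G)$, a connected group of automorphisms of $\fg_\C$.
Choose $X\in\fg$ for which the generalised null space $\fh$ of $\ad X$ has the least
possible dimension $d$. Every $e^{\ad Y}$, $Y\in\fg$, has the eigenvalue $1$ with algebraic
multiplicity at least $d$. This condition is given by polynomial equations, so it holds on
$\Ad(G)$ by analyticity, and then on $A$.

After rescaling $X$, the semisimple part of $e^{\ad X}$ has fixed space $\fh_\C$. Let $T'$
be a maximal torus of $A$ containing this semisimple part. The fixed space of $T'$ lies in
$\fh_\C$. It is also the fixed space of a generic element of $T'$, so it has dimension at
least $d$, and hence equals $\fh_\C$. As $T$ is conjugate in $A$ to a subgroup of $T'$, the
assertion follows.

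By Step 3, the nilpotent algebra $\fc_\C$ now contains a Cartan subalgebra of $\fg_\C$, and
so equals it. Thus $\fc$ is a Cartan subalgebra of $\fg$. Step 1 gives $C\subset C(\fc)$,
and $C(\fc)$ is nilpotent by Step 2. By (I), $C=C(\fc)$.
\end{proof}

\begin{thebibliography}{KMS}

\bibitem[BBO]{BBO} E.~Baro, A.~Berarducci and M.~Otero, \emph{Cartan subgroups and regular
points of o-minimal groups}, arXiv:1707.02738.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in
Mathematics 126, Springer, 1991.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapters 1--3 and
Chapters 7--9, Springer, 1989 and 2005.

\bibitem[Che]{Che} C.~Chevalley, \emph{Th\'eorie des groupes de Lie, Tome III}, Hermann,
Paris, 1955.

\bibitem[Di]{Di} J.~Dixmier, \emph{Sous-alg\`ebres de Cartan et d\'ecompositions de Levi
dans les alg\`ebres de Lie}, Trans. Roy. Soc. Canada Sect. III (3) {\bf 50} (1956), 17--21.

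\bibitem[HLR]{HLR} K.~H.~Hofmann, J.~D.~Lawson and W.~A.~F.~Ruppert, \emph{Weyl groups are
finite -- and other finiteness properties of Cartan subalgebras}, Math. Nachr. {\bf 179}
(1996), 119--143.

\bibitem[KMS]{KMS} P.~Kumar, A.~Mandal and S.~V.~Singh, \emph{On stable Cartan subgroups of
Lie groups}, arXiv:2507.07027.

\bibitem[MS1]{MS1} A.~Mandal and R.~Shah, \emph{The structure of Cartan subgroups in Lie
groups}, Math. Z. {\bf 299} (2021), 1587--1606; arXiv:2004.12194. Statement numbers refer
to the arXiv version dated June 17, 2020.

\bibitem[MS2]{MS2} A.~Mandal and R.~Shah, \emph{Cartan subgroups in connected locally
compact groups}, arXiv:2310.15564.

\bibitem[Ne]{Ne} K.-H.~Neeb, \emph{Weakly exponential Lie groups}, J. Algebra {\bf 179}
(1996), 331--361.

\bibitem[Wu]{Wu} M.~W\"ustner, \emph{Supplements on the theory of exponential Lie groups},
J. Algebra {\bf 265} (2003), 148--170.

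\end{thebibliography}

\end{document}
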